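\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{exm}[nul]{Example}
\newtheorem{qst}[nul]{Question}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{cor}[nul]{Corollary}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\map}{map}
\def\A{\mathbb{A}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\UU{\mathcal{U}}
\def\Mot{\mathrm{Mot}^{\A^1}}
\def\op{\mathrm{op}}
\newcommand\tqed{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\triangleleft$}}

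\title{On nil-invariance with regular coconnective coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any imperfect field, homotopy $K$-theory with coefficients in a suitable regular coconnective ring distinguishes a finite field extension from a square-zero thickening of it. We deduce this from a general construction of transfer maps. It follows that over such a field the universal $\A^1$-invariant localizing invariant is not truncating, and that its target is not generated by schemes or by connective algebras. It also follows that there are arbitrarily highly connected algebras with nontrivial motive.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Homotopy $K$-theory does not see nilpotent ideals in a connective ring, and it does not see flat negative homotopy groups over a regular Noetherian ring. We show that these two principles cannot be combined, even over a field.

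\begin{thm}\label{thm:opener}
Let $k$ be a field of characteristic $p$, let $t\in k$ be an element which is not a $p$-th power, and let $q>1$ be a power of $p$. Set
\[ f=x^q-t,\qquad \ell=k[x]/f,\qquad A=k[x]/f^2,\qquad B=\End_{D^b(A)}(\ell)^{\op}. \]
Then $KH_0(B\otimes_k\ell)\cong\Z$, and the image of
\[ KH_0(B\otimes_k A)\to KH_0(B\otimes_k\ell) \]
is $q\Z$.
\end{thm}

The ring $B$ is coconnective and $\pi_0B$ is the field $\ell$, so $K(\ell)\simeq K(B)$ by the devissage theorem of Burklund and Levy \cite[Theorem 1.1]{BL}. The map $A\to\ell$ is a square-zero extension of finite commutative $k$-algebras. If $B$ were replaced by any connective $k$-algebra, the map in the theorem would be an isomorphism \cite{Weibel,LT}.

Burklund and Levy point out that devissage, unlike localization, does not take place among noncommutative motives, and their witness is $\mathrm{THH}$. Since $\mathrm{THH}$ is not $\A^1$-invariant, one can still hope that devissage and nil-invariance become formal once the affine line is contracted. The simplest case supports this hope.

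\begin{exm}\label{exm:separable}
Define $\ell$, $A$ and $B$ in the same way from a \emph{separable} irreducible polynomial $f$. Hensel's lemma gives an isomorphism of $k$-algebras $A\cong\ell[\epsilon]/\epsilon^2$. Hence $B\simeq\ell[u]$ is free over $\ell$ on a class of degree $-2$. Rescaling $\epsilon$ and $u$ gives $\A^1$-homotopies which contract both $A$ and $B$ onto $\ell$. So no $\A^1$-invariant localizing invariant of $k$-linear categories can tell these three rings apart.
\tqed
\end{exm}

The closest earlier work is due to Efimov. He proved the theorem of the heart and devissage for $KH$ in all degrees \cite{EfimovHeart}; for nonconnective $K$-theory the theorem of the heart is false \cite{RSW}. In \cite{EfimovRigid} he showed that localizing motives are not generated by connective rings. His example is $D^b(\Q[\epsilon]/\epsilon^2)$, which by Example \ref{exm:separable} disappears after $\A^1$-localization. In the same paper he used refined periodic cyclic homology to show that the universal $\A^1$-invariant localizing invariant \emph{over the base} $\Q[x]$ is not truncating. As far as we know, Theorem \ref{thm:opener} is the first example of this kind over a field.

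We deduce Theorem \ref{thm:opener} from a statement about categories. A \emph{pairing} of a $k$-linear category $\CC$ with a commutative $k$-algebra $A$ is a $k$-linear exact functor $e:\CC\otimes A\to\Perf(k)$. It has an underlying functor $\omega=e(-\boxtimes A):\CC\to\Perf(k)$. For a field extension $\ell/k$, we call the map
\[ \deg=(\omega\otimes\ell)_*:KH_0(\CC\otimes\ell)\to KH_0(\ell)=\Z \]
the \emph{degree}.

\begin{thm}\label{thm:main}
Let $\pi:A\to\ell$ be a map of commutative $k$-algebras with $\ell$ a field, and let $\CC$ be a $k$-linear category. Suppose that
\begin{enumerate}
\item[(A)] the ring $A\otimes\ell$ has a non-negative grading whose weight zero part is $1\otimes\ell$, and
\item[(B)] $\CC$ is equipped with a pairing with $A$.
\end{enumerate}
Then each $\xi\in KH_0(\CC\otimes A)$ determines a homomorphism $T_\xi:K_*(A)\to K_*(k)$ such that
\[ \res_{\ell/k}\circ\, T_\xi=\deg(\pi_*\xi)\cdot\pi_*:K_*(A)\to K_*(\ell). \]
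\end{thm}

The proof is in Section \ref{sec:main}, and its content is the following principle:
\begin{quote}
\emph{A class which lifts to the thickening is a transfer.}
\end{quote}
For an inseparable extension there can be no transfer of degree one, because $k^\times\to\ell^\times$ is not onto. On the other hand, $D^b(A)\otimes\ell$ does contain an object of degree one. In Efimov's language this object exhibits $A\to\ell$ as a trace-class map, and his use of such maps in \cite{EfimovRigid} suggested the argument.

Write $\UU$ for the universal finitary $\A^1$-invariant localizing invariant of $k$-linear categories, and $\Mot_k$ for its target. In Section \ref{sec:applications} we draw the following conclusions.

\begin{thm}\label{thm:motives}
Let $k$ be an imperfect field.
\begin{enumerate}
\item $\UU$ is not nil-invariant and does not satisfy Milnor excision, even on finite commutative $k$-algebras. It is not truncating.
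\item The motive $\UU(B)$ does not lie in the localizing subcategory of $\Mot_k$ generated by connective $k$-algebras and qcqs $k$-schemes.
\item Base change $\Mot_k\to\Mot_\ell$ is not conservative.
\item $\Mot_k$ contains an infinite chain of distinct idempotent algebras, all of which become the unit over $\ell$.
\end{enumerate}
\end{thm}

One might expect the failure to disappear if the nilpotent ideal is replaced by a highly connective one. In Section \ref{sec:pullbacks} we use the Land--Tamme $\odot$-product to show that it does not. An \emph{$N$-cell algebra} is an augmented dg $k$-algebra whose underlying graded algebra is free on finitely many generators of degree at least $N$, all lying in the augmentation ideal.

\begin{thm}\label{thm:connected}
Let $k$ be any field, $E$ a finitary $\A^1$-invariant localizing invariant of $k$-linear categories, and $N\geq1$. Then $E$ is truncating if and only if $E(k)\to E(R)$ is an equivalence for every $N$-cell algebra $R$.

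If $k$ is imperfect and $B$ is as in Theorem \ref{thm:opener}, then for every $N$ there is an $N$-cell algebra $R$ such that $KH(B)\to KH(B\otimes R)$ is not an equivalence.
\end{thm}

These results fall short of a complete answer. The obstructions we find are $p$-power torsion and require an inseparable extension. We do not settle the case of a perfect field, which is the one of greatest interest.

\begin{qst}\label{qst:perfect}
Is $\UU$ truncating on all connective associative algebras over a perfect field?
\end{qst}

\subsection*{Notations and Conventions}
\begin{itemize}
\item A \emph{category} is a small, idempotent complete, $k$-linear stable $\infty$-category. An \emph{algebra} is a dg $k$-algebra, graded homologically. Unlabelled tensor products are over $k$.
\item For an algebra $R$ we abbreviate $\CC\otimes\Perf(R)$ to $\CC\otimes R$, and $E(\Perf(R))$ to $E(R)$.
\item A \emph{homotopy invariant} is a localizing invariant of categories, valued in a presentable stable $\infty$-category, which preserves filtered colimits and inverts $\CC\to\CC\otimes k[s]$ for every $\CC$. Thus $\UU$ is the universal homotopy invariant. Its target is symmetric monoidal, and so is $\UU$ \cite[Section 8]{EfimovRigid}.
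\item A homotopy invariant $E$ is \emph{truncating} if $E(R)\simeq E(\pi_0R)$ for every connective algebra $R$.
\item $KH(\CC)$ is the realization of the nonconnective $K$-theory of $\CC\otimes k[\Delta^\bullet]$. For each $\CC$ the functor $KH(\CC\otimes-)$ is a homotopy invariant. For a field, $KH$ agrees with $K$.
\item If $A$ is commutative, then $KH(\CC\otimes A)$ is a $K(A)$-module, naturally in $\CC$ and $A$.
\item $D^b(A)$ is the bounded derived category of finitely generated $A$-modules.
\end{itemize}

\section{The Main Theorem}\label{sec:main}

We first prove Theorem \ref{thm:main}, then construct the object of degree one, and finally compare the two. The only homotopy we use is the standard one attached to a grading (see \cite{Weibel}).

\begin{lem}\label{lem:graded}
Let $R=\bigoplus_{i\geq0}R^{(i)}$ be an algebra with an auxiliary weight grading. For every homotopy invariant $E$, the map $E(R^{(0)})\to E(R)$ is an equivalence.
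\end{lem}

\begin{proof}
Let $h:R\to R[s]$ send an element $r$ of weight $i$ to $rs^i$. The evaluations at $s=0$ and $s=1$ are both retractions of $R\to R[s]$, which $E$ inverts, so they induce the same map on $E$. Precomposing with $h$ shows that $R\to R^{(0)}\to R$ induces the identity of $E(R)$. The composite $R^{(0)}\to R\to R^{(0)}$ is the identity.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
Let $e$ be the pairing, and define
\[ T_\xi(a)=e_*(\xi\cdot a)\in KH_*(k)=K_*(k). \]
We claim that the following square commutes:
\begin{equation}\label{eq:square}
\begin{tikzcd}
KH_*(\CC\otimes A)\ar[r,"e_*"]\ar[d,"\pi_*"'] & K_*(k)\ar[d,"\res_{\ell/k}"]\\
KH_*(\CC\otimes\ell)\ar[r,"(\omega\otimes\ell)_*"] & K_*(\ell).
\end{tikzcd}
\end{equation}
Let $j:A\to A\otimes\ell$ and $\iota:\ell\to A\otimes\ell$ be the two inclusions. Let $\rho:A\otimes\ell\to\ell$ be given by $\rho(a\otimes b)=\pi(a)b$, so that $\rho\iota=\mathrm{id}$ and $\rho j=\pi$. By (A) and Lemma \ref{lem:graded}, $\iota$ induces an equivalence on $KH(\CC\otimes-)$. Its inverse must be $\rho_*$, and therefore
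\[ j_*=\iota_*\rho_*j_*=\iota_*\pi_*. \]
Now consider the functor $e\otimes\ell:\CC\otimes A\otimes\ell\to\Perf(\ell)$. Its composite with base change along $j$ is $e$ followed by extension of scalars. Its composite with base change along $\iota$ is $\omega\otimes\ell$, by the definition of $\omega$. Hence
\[ \res_{\ell/k}\,e_*=(e\otimes\ell)_*j_*=(e\otimes\ell)_*\iota_*\pi_*=(\omega\otimes\ell)_*\pi_*, \]
which proves the claim.

The map $(\omega\otimes\ell)_*$ is $K_*(\ell)$-linear. Evaluating \eqref{eq:square} on $\xi\cdot a$ therefore gives
\[ \res_{\ell/k}T_\xi(a)=(\omega\otimes\ell)_*(\pi_*\xi\cdot\pi_*a)=\deg(\pi_*\xi)\cdot\pi_*a. \qedhere \]
\end{proof}

For the rest of this section, $f$, $t$, $q$ and $\ell$ are as in Theorem \ref{thm:opener}. The polynomial $f$ is irreducible, and we write $\alpha\in\ell$ for the class of $x$. Put
\[ A_n=k[x]/f^n,\qquad \DD_m=D^b(A_m). \]
The derived tensor product over $A_m$ is a pairing of $\DD_m$ with $A_m$. Its underlying functor $\omega$ forgets the $A_m$-action. The degree of a class in $KH_0(\DD_m\otimes A_n)$ will mean the degree of its image in $KH_0(\DD_m\otimes\ell)$.

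For $M,M'\in\DD_m$ we have
\[ \map_{A_m\otimes A_n}(M\otimes A_n,M'\otimes A_n)\simeq\map_{A_m}(M,M')\otimes A_n, \]
since $A_n$ is finite-dimensional. So $\DD_m\otimes A_n$ is the thick subcategory of $D^b(A_m\otimes A_n)$ generated by the objects $M\otimes A_n$. Under this identification, $\omega\otimes A_n$ is restriction of scalars to $A_n$.

\begin{prop}\label{prop:graph}
Suppose $m\geq2n$. Let $\Gamma$ be $A_n$, regarded as an $A_m\otimes A_n$-module through the quotient map $A_m\to A_n$. Then $\Gamma$ lies in $\DD_m\otimes A_n$, and its class has degree one.
\end{prop}

\begin{proof}
Let $Q=A_n[y]$, so that $A_m\otimes A_n=Q/f(y)^m$. Put $\delta=y-x$ and $g=f(y)^n$. Then $\Gamma=Q/\delta$, and $\delta$ is a nonzerodivisor because it is monic in $y$.

Modulo $\delta$ we have $g\equiv f(x)^n=0$, so $g\in\delta Q$ and $g^2\in\delta gQ$. Since $m\geq2n$, both
\[ M=Q/g\qquad\text{and}\qquad M'=Q/\delta g \]
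are modules over $A_m\otimes A_n$. The module $M=A_n\otimes A_n$ lies in $\DD_m\otimes A_n$. Consider the map from the first row to the second in
\[
\begin{tikzcd}
M\ar[r,"\delta"]\ar[d,equal] & M'\ar[d,two heads]\\
M\ar[r,"\delta"] & M,
\end{tikzcd}
\]
where each row is a complex in degrees $1$ and $0$. The first row is injective with cokernel $\Gamma$. The second row has $H_0=Q/(\delta,g)=\Gamma$, and the induced map on $H_0$ is the identity. We thus have maps
\[ \Gamma\to\cof(\delta:M\to M)\to\Gamma \]
whose composite is the identity, the second map being truncation. So $\Gamma$ is a retract of an object of $\DD_m\otimes A_n$. It is free of rank one over $A_n$, and hence has degree one.
\end{proof}

\begin{thm}\label{thm:degrees}
For every $m\geq1$, the degrees of the classes in $KH_0(\DD_m\otimes A_m)$ form the subgroup $q\Z$. Consequently, for $m\geq2n$ the map
\[ KH_0(\DD_m\otimes A_m)\to KH_0(\DD_m\otimes A_n) \]
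is not surjective.
\end{thm}

\begin{proof}
Let $\epsilon=x\otimes1-1\otimes\alpha$. Then $f\otimes1=\epsilon^q$, so $A_m\otimes\ell=\ell[\epsilon]/\epsilon^{qm}$ and condition (A) holds. The element $x$ is a unit in the local ring $A_m$, and so defines a class in $K_1(A_m)$.

Let $\xi\in KH_0(\DD_m\otimes A_m)$ have degree $r$. By Theorem \ref{thm:main}, the element $T_\xi(x)\in k^\times$ equals $\alpha^r$ in $\ell^\times$. We also have $\alpha^q\in k^\times$, so $\alpha^{\gcd(q,r)}\in k$. Since $\alpha$ has degree $q$ over $k$, this forces $q\mid r$. Conversely, the object $\ell\otimes A_m$ has degree $\dim_k\ell=q$.

The last assertion follows because, by Proposition \ref{prop:graph}, the target contains a class of degree one.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:opener})]
The module $\ell$ generates $\DD_2=D^b(A)$, so $\DD_2\simeq\Perf(B)$. By Theorem \ref{thm:degrees}, it suffices to show that $\deg:KH_0(\DD_2\otimes\ell)\to\Z$ is an isomorphism.

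Take $m=2$ and $n=1$ in Proposition \ref{prop:graph}. Then $\Gamma$ is the residue field of the Artin local ring $A\otimes\ell$, so it generates $D^b(A\otimes\ell)$. Hence
\[ \DD_2\otimes\ell\simeq D^b(A\otimes\ell)\simeq\Perf(B'),\qquad B'=\End(\Gamma)^{\op}. \]
The algebra $B'$ is coconnective with $\pi_0B'=\ell$. For each $i$, the algebra $B'[s_1,\dots,s_i]$ is coconnective, its $\pi_0$ is the regular Noetherian ring $\ell[s_1,\dots,s_i]$, and its homotopy groups are free over this ring. For such an algebra the connective cover induces an equivalence on nonconnective $K$-theory, by \cite[Theorem 1.1 and Section 3.3]{BL}, which uses the vanishing theorem of \cite{AGH}. Thus $KH(\ell)\simeq KH(B')$. In particular $KH_0(B')$ is infinite cyclic on the class of $\Gamma$, which has degree one.
\end{proof}

\section{Complements}\label{sec:complements}

We record two extensions of Theorem \ref{thm:opener}. The first shows that, for points of the affine line, inseparability is the only obstruction to nil-invariance and to devissage. The second applies the transfer in higher degrees.

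\subsection{Closed points of the affine line}

\begin{prop}\label{prop:dichotomy}
Let $k$ be any field and $f\in k[x]$ a monic irreducible polynomial. Put $\ell=k[x]/f$ and $A=k[x]/f^2$. The following are equivalent:
\begin{enumerate}
\item $f$ is separable;
\item $\UU(A)\to\UU(\ell)$ is an equivalence;
\item the devissage map $\UU(\ell)\to\UU(D^b(A))$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Example \ref{exm:separable} and Lemma \ref{lem:graded} show that (1) implies (2) and (3).

Suppose first that $f=x^q-t$ as in Section \ref{sec:main}. Then (2) fails by Theorem \ref{thm:opener}. To see that (3) fails, apply $KH_0(-\otimes\ell)$. By Lemma \ref{lem:graded}, the group $KH_0(\ell\otimes\ell)$ is generated by the free module of rank one. Its image in $KH_0(D^b(A)\otimes\ell)$ has degree $q$, whereas $\Gamma$ has degree one.

Now let $f$ be any inseparable irreducible polynomial. Write $f=g(x^q)$ with $g$ separable and $q>1$. Let $\alpha\in\ell$ be the class of $x$, and put $t=\alpha^q$ and $k_0=k(t)$. Over $k_0$ we have $f=(x^q-t)h$, with $x^q-t$ irreducible and prime to $h$. Since $k_0/k$ is separable, $\ell\otimes k_0$ is the semisimple quotient of $A\otimes k_0$, and so $D^b(A)\otimes k_0\simeq D^b(A\otimes k_0)$.

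After tensoring with $k_0$, each of the functors in (2) and (3) therefore has as a direct factor the corresponding functor for the polynomial $x^q-t$ over $k_0$. By the previous paragraph, there is a $k_0$-linear category $\CC$ such that this factor is not inverted by $KH(\CC\otimes_{k_0}-)$. The original functor is then not inverted by the homotopy invariant $KH(\CC\otimes_k-)$.
\end{proof}

\subsection{Several variables}

\begin{exm}
Suppose $t_1,\dots,t_d\in k$ are $p$-independent, and let $\ell=k(\alpha_1,\dots,\alpha_d)$ with $\alpha_i^p=t_i$. Put
\[ A^{(i)}=k[x_i]/(x_i^p-t_i)^2,\qquad A=\bigotimes_iA^{(i)},\qquad \CC=\bigotimes_iD^b(A^{(i)}). \]
Conditions (A) and (B) hold, using the tensor product of the pairings. The tensor product over $\ell$ of the base changes of the objects $\Gamma$ is an object of $\CC\otimes\ell$ of degree one. We claim that the degrees of the classes coming from $KH_0(\CC\otimes A)$ form the subgroup $p^d\Z$.

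The degree $p^d$ is attained by the tensor product of the residue fields of the $A^{(i)}$ with $A$. Conversely, let $\xi$ have degree $r$, and put $z=T_\xi\{x_1,\dots,x_d\}$. Then $\res_{\ell/k}z=r\{\alpha_1,\dots,\alpha_d\}$. Apply the usual transfer from $\ell$ to $k$, using the projection formula at each step of the tower. This gives
\[ p^dz=r\{t_1,\dots,t_d\}\qquad\text{in }K_d(k). \]
The group $K_d(k)$ has no $p$-torsion \cite{GL}. The symbol on the right is not divisible by $p$, because its Dennis trace $d\log t_1\wedge\dots\wedge d\log t_d$ is nonzero in the $\F_p$-vector space $\Omega^d_k$. Hence $p^d\mid r$.
\tqed
\end{exm}

\section{Truncating invariants and pullbacks}\label{sec:pullbacks}

In this section $k$ is an arbitrary field, and we prove Theorem \ref{thm:connected}. The idea is to make a map of connective algebras more and more highly connected. At each step the change in $E$ is measured by an augmented algebra.

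\subsection{The \texorpdfstring{$\odot$}{odot}-product}

We use the main theorem of \cite{LT}, in its $k$-linear form.

\begin{thm}[Land--Tamme]\label{thm:LT}
Let $P=S\times_{R'}R$ be a pullback of algebras. There is an algebra $S\odot_P^{R'}R$ which receives compatible maps from $S$ and $R$ and maps to $R'$. The map to $R'$ has underlying map of complexes $S\otimes_PR\to R'$. Every localizing invariant $E$ of $k$-linear categories gives a pullback square
\[
\begin{tikzcd}
E(P)\ar[r]\ar[d] & E(R)\ar[d]\\
E(S)\ar[r] & E(S\odot_P^{R'}R).
\end{tikzcd}
\]
\end{thm}

\begin{lem}\label{lem:step}
Let $R\to R'$ be a map of connective algebras whose fiber $I$ is $N$-connective, with $N\geq0$. Let $P=k\times_{R'}R$, an augmented algebra with augmentation ideal $I$. Then the map factors as $R\to R_1\to R'$, where
\begin{enumerate}
\item $R_1$ is connective and $R_1\to R'$ has $(N+1)$-connective fiber;
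\item a localizing invariant inverts $R\to R_1$ if and only if it inverts $P\to k$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $R_1=k\odot_P^{R'}R$. Then (2) follows from Theorem \ref{thm:LT}.

For (1), let $C=\cof(k\to R')$, which is connective. The pullback defining $P$ is also a pushout of $P$-modules, so $\cof(P\to R)\simeq C$, with $P$ acting through $k$. We obtain a map of cofiber sequences
\[
\begin{tikzcd}
k\ar[r]\ar[d,equal] & k\otimes_PR\ar[r]\ar[d] & (k\otimes_Pk)\otimes C\ar[d]\\
k\ar[r] & R'\ar[r] & C.
\end{tikzcd}
\]
The multiplication $k\otimes_Pk\to k$ is a retraction of the map $k=k\otimes_PP\to k\otimes_Pk$. Its fiber is therefore $\Sigma(k\otimes_PI)$. It follows that
\[ \fib(R_1\to R')\simeq\Sigma(k\otimes_PI)\otimes C, \]
which is $(N+1)$-connective.
\end{proof}

\subsection{Highly connected algebras}

For $N\geq1$, say that a homotopy invariant $E$ has property $(\mathrm{P}_N)$ if $E(P)\simeq E(k)$ for every augmented algebra $P$ with $N$-connective augmentation ideal.

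Such an algebra has a model whose augmentation ideal $\bar P$ is concentrated in degrees at least $N$. To obtain one, replace $\bar P$ by the subcomplex consisting of the cycles in degree $N$ and everything in higher degrees. This subcomplex is closed under multiplication.

\begin{lem}\label{lem:PN}
Let $E$ be a homotopy invariant and $N\geq1$.
\begin{enumerate}
\item If $E(k)\simeq E(R)$ for every $N$-cell algebra $R$, then $E$ has property $(\mathrm{P}_N)$.
\item If $E$ has property $(\mathrm{P}_N)$, then $E$ inverts every map of connective algebras with $N$-connective fiber.
\item Property $(\mathrm{P}_{N+1})$ implies property $(\mathrm{P}_N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a model for $P$ as above. It is quasi-isomorphic to the cobar construction on its bar construction, which is free on generators of degree at least $N$. The bar construction is the filtered union of its finite-dimensional coaugmented dg subcoalgebras. The cobar construction on each of these is an $N$-cell algebra, and $E$ preserves filtered colimits.

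(2) Let $R\to R'$ have $N$-connective fiber. Iterating Lemma \ref{lem:step} gives a sequence
\[ R=R_0\to R_1\to R_2\to\cdots \]
of algebras over $R'$, in which $R_i\to R'$ has $(N+i)$-connective fiber. Its colimit is therefore $R'$. By $(\mathrm{P}_N)$ and Lemma \ref{lem:step}(2), $E$ inverts each transition map. So $E(R)\simeq E(R')$.

(3) Let $\bar P$ be concentrated in degrees at least $N$, and put $V=\pi_N\bar P$. Products in $\bar P$ have degree at least $2N>N$. So the projection $\bar P\to\Sigma^NV$ defines a map of augmented algebras
\[ P\to k\oplus\Sigma^NV \]
to the trivial square-zero extension. Its fiber is $(N+1)$-connective, so $E$ inverts it by (2). Finally $E(k\oplus\Sigma^NV)\simeq E(k)$ by Lemma \ref{lem:graded}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:connected})]
An $N$-cell algebra has $\pi_0=k$, so a truncating invariant does not distinguish it from $k$. Conversely, suppose $E(k)\simeq E(R)$ for all $N$-cell algebras $R$. By parts (1) and (3) of Lemma \ref{lem:PN}, $E$ has property $(\mathrm{P}_1)$. By part (2), it inverts $R\to\pi_0R$ for every connective $R$.

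For the second assertion, we show that a truncating homotopy invariant $E$ inverts $A\to\ell$. This is a case of \cite[Corollary 3.5]{LT}, and it also follows directly from Lemma \ref{lem:step} with $N=0$. Indeed, $P=k\oplus fA$ is a trivial square-zero extension, so $E(A)\simeq E(R_1)$ by Lemma \ref{lem:graded}, and $\pi_0R_1=\ell$.

By Theorem \ref{thm:opener}, the invariant $KH(B\otimes-)$ is therefore not truncating. The first assertion now supplies the required $N$-cell algebra for every $N$.
\end{proof}

\section{Applications and Examples}\label{sec:applications}

We return to an imperfect field $k$ and the notation of Section \ref{sec:main}.

\subsection{Motives which do not come from connective rings}

\begin{proof}[Proof (of Theorem \ref{thm:motives})]
(1) The homotopy invariant $KH(B\otimes-)$ factors through $\UU$. So $\UU(A)\to\UU(\ell)$ is not an equivalence by Theorem \ref{thm:opener}, and $\UU$ is not truncating by Theorem \ref{thm:connected}. Now consider the Milnor square
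\[
\begin{tikzcd}
k\oplus fA\ar[r]\ar[d] & A\ar[d]\\
k\ar[r] & \ell.
\end{tikzcd}
\]
The functor $\UU$ inverts the left vertical map, by Lemma \ref{lem:graded}, but not the right one. So it does not send this square to a pullback.

(2) The functor
\[ \Phi(\CC)=\fib\big(KH(\CC\otimes A)\to KH(\CC\otimes\ell)\big) \]
is a homotopy invariant, and so extends to a colimit-preserving functor on $\Mot_k$. It vanishes on connective algebras, since $KH$ is truncating and nil-invariant \cite{LT,Weibel}. By Zariski descent it vanishes on qcqs $k$-schemes. It therefore vanishes on the localizing subcategory they generate. But $\Phi(B)\neq0$.

(3) The fiber of $\UU(A)\to\UU(\ell)$ is nonzero. Its base change to $\ell$ is the fiber of the map induced by $\ell[\epsilon]/\epsilon^{2q}\to\ell[\epsilon]/\epsilon^q$, and this is zero by Lemma \ref{lem:graded}.

(4) Let $m=p^j$. In $A_m\otimes A_m$ put $\epsilon=1\otimes x-x\otimes1$. Then $1\otimes f=f\otimes1+\epsilon^q$. Raising to the $m$-th power gives
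\[ A_m\otimes A_m\cong A_m[\epsilon]/\epsilon^{qm}. \]
By Lemma \ref{lem:graded}, the map $\UU(A_m)\to\UU(A_m)\otimes\UU(A_m)$ is an equivalence, so $\UU(A_m)$ is an idempotent algebra. It becomes the unit over $\ell$, because $A_m\otimes\ell=\ell[\epsilon]/\epsilon^{qm}$. By Theorem \ref{thm:degrees}, none of the algebra maps $\UU(A_{p^i})\to\UU(A_{p^j})$ with $i>j$ is an equivalence. There is at most one algebra map between two idempotent algebras, so these algebras are pairwise distinct.
\end{proof}

\begin{rmk}
The algebras $R$ of Theorem \ref{thm:connected} satisfy $KH(S)\simeq KH(S\otimes R)$ for every connective algebra $S$. No connective algebra, used as coefficients for $KH$, can distinguish them from the ground field, and yet $\UU(R)$ is not the unit.
\tqed
\end{rmk}

\subsection{The limits of Theorem \ref{thm:opener}}

Example \ref{exm:separable} shows that inseparability is needed, and the proof of Theorem \ref{thm:motives}(2) shows that the coefficients cannot be connective. The order of the cokernel is also as large as possible.

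\begin{exm}
Let $E$ be any homotopy invariant. The composite of extension and restriction of scalars
\[ E(\CC)\to E(\CC\otimes\ell)\to E(\CC) \]
is induced by the functor $-\otimes k^{q}$, so it is naturally multiplication by $q$. Apply this to $A\to\ell$, and recall that $E(A\otimes\ell)\simeq E(\ell\otimes\ell)$. It follows that $q$ annihilates the fiber of $E(A)\to E(\ell)$. No choice of coefficients can therefore produce a cokernel of exponent larger than $q$, and the failure disappears after inverting $p$.
\tqed
\end{exm}

\subsection{A case the method does not reach}

Theorem \ref{thm:main} can only show that a class fails to lift. Over a perfect field, every finite-dimensional discrete algebra splits over its semisimple quotient. The reduction map is then split surjective on every invariant, and a counterexample among such algebras would have to be a failure of injectivity. We have no way to detect one.

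Theorem \ref{thm:connected} does reduce Question \ref{qst:perfect} to $N$-cell algebras, with $N$ as large as one likes. It also shows that any positive answer must use that the ground field is perfect, even for these algebras, where no field extension appears in the statement.

\end{document}
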